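# A short proof of the Ehresmann–Thurston–Weil principle for convex real projective orbifolds with ends

Claude

*Autonomous unpublished manuscript*

## Preface

A real projective structure has a holonomy representation in $\mathrm{PGL}(n+1,\mathbb R)$, defined up to conjugation. The Ehresmann–Thurston–Weil principle says that, under suitable conditions, holonomy identifies a deformation space with a union of components of a character space. For properly convex structures on closed manifolds, openness is due to Koszul [Ko]. Closedness is due to Choi–Goldman [CG], Kim [Ki] and Benoist [B3].

A noncompact orbifold needs conditions on its ends. Cooper, Long and Tillmann [CLT2] proved openness for generalized cusps, and Cooper and Tillmann [CT1, CT2] treated closedness for them. Those ends have virtually abelian groups. Choi's monograph [Ch] allows ends modelled on arbitrary closed properly convex orbifolds, and it lets cusps open into such ends. We reprove its most general theorem. The terms are defined in Section 1.

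**Theorem A.** *Let $\mathcal O$ be a noncompact strongly tame SPC-orbifold of dimension $n\ge2$, without boundary, with generalized lens-shaped or horospherical $\mathcal R$- or $\mathcal T$-ends. Assume (IE) and (NA), and that no finite-index subgroup of $\Gamma=\pi_1(\mathcal O)$ has an infinite nilpotent normal subgroup. Then $\mathrm{hol}$ maps each of $\mathrm{CDef}_{\mathcal E,\mathrm{lh}}(\mathcal O)$ and $\mathrm{SDef}_{\mathcal E,\mathrm{lh}}(\mathcal O)$ homeomorphically onto a union of components of $\mathrm{rep}_{\mathcal E,\mathrm{lh}}(\Gamma,\mathrm{PGL}(n+1,\mathbb R))$. The second space is either empty or equal to the first.*

One convention differs from [Ch]. We identify structures by diffeomorphisms homotopic to the identity, whereas [Ch] says isotopic. The uniqueness of the domain, from which [Ch] deduces injectivity, gives the homotopy version. The isotopy version is false for $n=4$. Remark 7.3 explains this and says exactly what holds for isotopy classes.

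Three observations shorten the proof.

- The lens condition amounts to a divergence of matrix norms, and a Poincaré series turns that divergence into a concave function. This replaces the flows, the eigenvalue estimates and the classification of ends in [Ch].
- Convexity is certified by the minimum of two concave functions, one of which is constant in the direction of the end vertex. We need neither a complete Hessian metric nor the continuity of deformed domains.
- Condition (NA) forces end neighborhoods to embed, and homology shows that there are no other ends. This single statement serves for injectivity, openness and closedness.

Several ideas are borrowed. Concave functions on the tautological bundle go back to Koszul, and gluing them across the ends is the strategy of [Ch] and [CLT2]. Lemma 2.4 is a Tietze–Nakajima argument, and our smoothing by sums resembles Ghomi's [Gh], which [Ch] also uses. Lemma 7.1 is the estimate of [CT1], with a shorter proof. Proposition 4.2 follows the outline of [B3] and [CT2]. Recovering the diffeomorphism type of a limit from openness is done in [Ch] and [CT1]. Section 6 follows Benoist [B2] and uses the theorems of Yaman and Druţu–Sapir, as [Ch] does; see also [CLT1, CM, IZ, W].

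Part I gives the definitions and four lemmas on convexity. Part II describes the ends. Part III proves openness, the invariance of strict convexity, and closedness. No result of [Ch], [CLT2], [CT1] or [CT2] is used.

# Part I. Preliminaries

## 1. Ends and deformation spaces

Let $V=\mathbb R^{n+1}$. A *proper cone* $C$ is a nonempty open convex cone whose closure contains no line. We write $C^*$ for its open dual and $\mathbb S(C)$ for the corresponding properly convex domain. A group preserving such a domain is lifted to $\mathrm{SL}_\pm(V)$ so as to preserve $C$. Nearby representations are given nearby lifts.

The orbifold $\mathcal O$ is the interior of a compact orbifold with universal cover $\hat{\mathcal O}$. The components $\Sigma_e$ of $\partial\hat{\mathcal O}$ are the *p-ends* $e$, and $\Gamma_e$ is the stabilizer of $e$. Each end is assigned type $\mathcal R$ or $\mathcal T$. The two group-theoretic conditions are:

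- **(IE)** $\Gamma_e$ has infinite index in $\Gamma$.
- **(NA)** $\Gamma_e\cap\Gamma_{e'}$ is finite for $e\ne e'$.

A *lens* is a properly convex $n$-manifold $L$ bounded by two smooth open cells that contain no segment. A *lens cone* is a convex join $v*L$ with $v\notin\bar L$, such that each ray from $v$ that meets $L$ meets each cell once. In a *generalized* lens cone the cell farther from $v$ is only a topological cell. The lens is *strict* if the two cells and their common frontier make up $\partial\bar L$. A *cusp group* is a conjugate of the stabilizer of a horosphere in $\mathrm{PO}(n,1)$.

A *structure* is a pair $(D,\rho)$. Here $\rho$ is irreducible, and $D:\hat{\mathcal O}\to\mathbb{RP}^n$ is smooth, is $\rho$-equivariant, and maps the interior diffeomorphically onto a properly convex domain $\Omega$. Each p-end is of one of two kinds.

- *Radial.* On an equivariant collar $\Sigma_e\times[0,1]$ we have
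$$D(x,s)=[\tau(x)+s\sigma(x)].\tag{1.1}$$
Here $\tau(x)$ spans a fixed line $\mathbb Rv_e$, the *vertex*, and $\sigma$ induces an immersion into $\mathbb P(V/\mathbb Rv_e)$. The end is *horospherical*, of either type, if a horoball at $v_e$ is a neighborhood of it. Otherwise it has type $\mathcal R$ and is *generalized lens-shaped*: the interior of a strict generalized lens cone $v_e*L$ is a neighborhood of it, and $\Gamma_e$ acts properly and cocompactly on $L$. It is *lens-shaped* if $L$ can be taken to be a lens inside $\Omega$.
- *Flat.* The end has type $\mathcal T$, the map $D$ is an immersion along $\Sigma_e$, and $D(\Sigma_e)$ lies in a hyperplane. Moreover $\Sigma_e/\Gamma_e$ lies inside a compact quotient of a lens in an ambient projective orbifold.

Formula (1.1) is the normal form used in [Ch] for radial ends. A structure is *strict* if its non-horospherical radial ends are lens-shaped, and every segment and every non-$C^1$ point of $\partial\Omega$ lies in the closure of a lifted product neighborhood of an end.

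Give structures the $C^r$ topology on compact subsets of $\hat{\mathcal O}$, for any fixed $1\le r\le\infty$. Divide by $\mathrm{PGL}(V)$ and by the diffeomorphisms of $\hat{\mathcal O}$ that commute with $\Gamma$. The quotient is $\mathrm{CDef}_{\mathcal E,\mathrm{lh}}(\mathcal O)$, and the strict structures form $\mathrm{SDef}_{\mathcal E,\mathrm{lh}}(\mathcal O)$.

The space $\mathrm{Hom}_{\mathrm{lh}}$ consists of the representations $\rho$ such that each $\rho(\Gamma_e)$ either lies in a cusp group or acts properly and cocompactly on a lens $L$. In the latter case it must preserve a lens cone over $L$ if $e$ has type $\mathcal R$. If $e$ has type $\mathcal T$, it must preserve both cells and a hyperplane meeting $L$ but not $\partial L$. The quotient by conjugation is $\mathrm{rep}_{\mathcal E,\mathrm{lh}}$.

We assume the hypotheses of Theorem A throughout. In particular $\mathcal O$ carries a structure. So $\hat{\mathcal O}$ and the $\Sigma_e$ are contractible, $\Gamma$ is virtually torsion-free, and the $\Gamma_e$ are infinite.

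## 2. Convexity

We use the following standard facts. The symbols $\lesssim$ and $\asymp$ denote inequality and equality up to multiplicative constants.

**(C1)** If $\gamma$ preserves a proper cone $C$, then $\|\gamma\|\asymp\|\gamma x\|\asymp\phi(\gamma x)$, uniformly for $x$ and $\phi$ in compact subsets of $C$ and $C^*$. Discrete projective groups preserving $\mathbb S(C)$ act properly on it, by isometries of the Hilbert metric. Two rays stay a bounded distance apart if their endpoints coincide or lie in one open segment of the boundary.

**(C2)** Let a virtually torsion-free group act properly and cocompactly on a contractible $m$-manifold. If it acts properly on another contractible manifold of dimension at most $m$, then that manifold has dimension $m$ and the action is cocompact. (Use mod 2 homology.) In particular, a cocompact properly convex domain has no smaller nonempty invariant convex open subset.

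**(C3)** (Vey [V, Theorem 3].) If $H\subset\mathrm{GL}(W)$ preserves a proper cone $B$ and acts properly and cocompactly on $\mathbb S(B)$, then $W$ is a semisimple $H$-module.

**(C4)** (Goldman–Millson [GM, Lemma 1.1].) For a finitely generated group with no nontrivial nilpotent normal subgroup, a limit of discrete faithful linear representations is discrete and faithful. The conclusion also holds for $\Gamma$: pass to a torsion-free subgroup of finite index, and note that nontrivial elements of a fixed finite order cannot tend to $1$.

**(C5)** (Benoist [B1, Proposition 3.1].) An irreducible linear group preserving a proper cone contains a proximal element. It preserves proper cones $C_{\min}\subset C_{\max}$ such that every invariant proper cone lies between them up to sign.

By (C5), the holonomy of a structure is absolutely irreducible. It is therefore stable, as the definition of an SPC-structure in [Ch] requires.

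**Lemma 2.1 (Splitting).** *In the situation of (C3), with $\dim W\ge2$, let $W=U\oplus U'$ be an invariant decomposition with $U\ne0$. Then $B$ is a product of proper cones in $U$ and $U'$. There are $\gamma_j\to\infty$ in $H$ with $\|\gamma_j|U'\|=o(\|\gamma_j|U\|)$.*

*Proof.* An irreducible submodule meets $\bar B$ nontrivially. Otherwise its annihilator would cut $B^*$ in an invariant cone of smaller dimension, contrary to (C2). So it is spanned by its intersection with $\bar B$. Decompose $U$ and $U'$ into irreducibles. The sum of these intersections has nonempty interior, so it equals $\bar B$ by (C2).

If $U'=0$, any sequence $\gamma_j\to\infty$ works. Otherwise fix $x+x'\in B$, write $[jx+x']=\gamma_j[y_j]$ with $y_j$ in a compact subset of $B$, and apply (C1) in each factor. ∎

A function homogeneous of degree one is *strongly concave* if it is smooth and its Hessian is negative definite transversally to the rays. If it is also positive, its logarithm is strictly concave along every segment.

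Fix a smooth function $\beta$ on $(0,\infty)$ with $\beta(0^+)=\infty$, with $\beta''>0$ on $(0,1)$, and with $\beta=0$ on $[1,\infty)$.

**Lemma 2.2 (Concave functions).** *Let $H$ preserve a proper cone $C$, and let $\kappa:H\to\mathbb R_+$ be a character with $\|\gamma\|/\kappa(\gamma)\to\infty$ as $\gamma\to\infty$. Then there is a positive strongly concave function $u$ on $C$ with $u(\gamma x)=\kappa(\gamma)u(x)$. For $v\in\bar C\setminus\{0\}$, we have $u(x+tv)\to\infty$ locally uniformly as $t\to\infty$.*

*Proof.* Take a compact ball $Q\subset C^*$ and put
$$\Phi(x)=\sum_{\gamma\in H}\int_Q\beta\bigl(\phi(\gamma x)/\kappa(\gamma)\bigr)\,d\phi .$$
The sum is locally finite by (C1). It is convex, with positive definite Hessian wherever it is positive, and it decreases from $\infty$ to $0$ along each ray. Define $u$ by $\Phi(x/u(x))=1$. Then $\{u\ge1\}=\{\Phi\le1\}$ is convex and its boundary has definite second fundamental form, so $u$ is strongly concave. Equivariance follows from $\Phi(\gamma x/\kappa(\gamma))=\Phi(x)$. Finally $\phi(\gamma v)>0$ on $Q$, so for each $c>0$ the function $\Phi((x+tv)/c)$ vanishes for large $t$. ∎

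In an affine manifold, a *segment* is an affinely parametrized geodesic.

**Lemma 2.3 (Completeness).** *Let $G$ act affinely on an affine manifold $M$, multiplying a continuous function $F>0$ by constants. Let $K$ be compact, and suppose that $\log F$ is strictly concave along segments near $GK$. Let $c:[0,1)\to M$ be a segment on which $F$ tends to a positive limit, with $c(t_k)\in GK$ for some $t_k\to1$. Then $c$ extends to $[0,1]$.*

*Proof.* We may assume that $c$ is not constant. Consider the segments of a fixed small length centered at points of $K$. On this compact family, the second difference of $\log F$ is at most some $-\eta<0$. Translating by $G$ gives $\delta_k>0$ such that $c$ continues over $[t_k-\delta_k,t_k+\delta_k]$, with second difference at most $-\eta$ there. If $c$ does not extend, then $t_k+\delta_k<1$ for every $k$. Hence $\delta_k\to0$, and the second differences tend to $0$. This is a contradiction. ∎

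**Lemma 2.4 (Convexity).** *Let $M$ be an affine manifold with a developing map $M\to V$, and let $F>0$ be continuous and concave along segments. Let $Z\subset M$ be a closed connected submanifold of codimension zero whose boundary, if any, is totally geodesic. Suppose that every segment $[0,1)\to Z$ on which $\inf F>0$ extends to $[0,1]$. Then the interior $Z^\circ$ develops injectively onto a convex set.*

*Proof.* Fix $y_0\in Z^\circ$. The set of points joined to $y_0$ by a segment in $Z^\circ$ is open.

Let $c_k$ be such segments with $c_k(1)\to y\in Z^\circ$. Their developments converge. Let $c$ be the maximal lift of the limit that starts at $y_0$. Where $c$ is defined it is the limit of the $c_k$, so it lies in $Z$ and $F\circ c\ge\min(F(y_0),F(y))$. By hypothesis it is defined on $[0,1]$, and $c(1)=y$. If it touched $\partial Z$, it would be tangent to $\partial Z$ and hence contained in it. So the set is also closed. Thus any two points of $Z^\circ$ are joined by a segment. ∎

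# Part II. Radial and totally geodesic ends

Section 3 treats a single end group. Section 4 places the ends in a quotient orbifold and proves irreducibility and the uniqueness of the domain.

## 3. Lens properties

Let $H\subset\mathrm{SL}_\pm(V)$ be finitely generated, with $\gamma v=\chi(\gamma)v$. Put $W=V/\mathbb Rv$ and write vectors as $(w,t)$, with $v=(0,1)$. We say that $H$ satisfies **(L)** at $v$ if, for a suitable choice of signs of the lifts, $\chi>0$, the group $H$ preserves a proper cone $B\subset W$, it acts properly and cocompactly on $\mathbb S(B)$, and
$$\chi(\gamma)/\|\gamma|W\|\to0\qquad\text{as }\gamma\to\infty.\tag{3.1}$$
A *section* is a continuous function on $B$, homogeneous of degree one, whose graph is $H$-invariant. Smooth sections exist, by a partition of unity.

**Lemma 3.1 (Graphs).** *Assume (L). Let $u$ be given by Lemma 2.2 for $B$ and $\chi$, and let $h$ be a smooth section. For large $R$, the graphs of $h\pm Ru$ bound a strict lens in a lens cone with vertex $v$. All sections extend continuously to $\bar B$, with the same boundary values. Also $\|\gamma\|\asymp\|\gamma|W\|$.*

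*Proof.* By cocompactness, any two sections differ by $O(u)$, and $h+Ru$ and $-(h-Ru)$ are strongly concave for large $R$. By (3.1) and (C1), $u$ tends to $0$ at $\partial B$.

The closure of a convex function is computed at a boundary point as the limit along a segment [R, Theorem 7.5]. So the upper semicontinuous extension of $h+Ru$ and the lower semicontinuous extension of $h-Ru$ agree on $\partial B$. They are therefore finite and continuous there, and the same holds for every section. In particular, sections are $O(\|w\|)$. Every vector over $B$ lies on the graph of a section, and these vectors span $V$. This gives $\|\gamma\|\lesssim\|\gamma|W\|$. ∎

**Proposition 3.2 (Lens holonomy).** *Let $H$ act properly and cocompactly on $L$.*

1. *If $H$ preserves a generalized lens cone $v*L$, then it satisfies (L) at $v$.*
2. *If $L$ is a lens, and $H$ preserves its cells and a hyperplane $P=\ker\ell$ meeting $L$ but not $\partial L$, then the dual group satisfies (L) at $\ell$.*

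*Proof.* In each case we find sections $g_-<g_+$, with $g_-$ convex and $g_+$ concave, one of them strictly so off the rays.

In case 1, take the two cells of $L$. The cone $B$ is the projection of $L$ from $v$.

In case 2, $H$ acts properly and cocompactly on $L\cap P$. By (C2) it does so on the dual domain $\mathbb S(B)$, where $B\subset V^*/\mathbb R\ell$. The extensions of $\phi\in B$ that are nonnegative on $L$ form an interval $[g_-(\phi),g_+(\phi)]$. Choose the sign of $\ell$ so that it is positive on a cell $\partial_+L$.

A tangent hyperplane of $\partial_+L$ at $y$ meets $\bar L$ only in $y$, since otherwise $\partial_+L$ contains a segment. Restricting tangent hyperplanes to $P$ thus gives an injective equivariant map $\partial_+L\to\mathbb S(B)$. Its image is open by invariance of domain and closed by cocompactness. So the graph of $g_-$ consists of the tangent hyperplanes of $\partial_+L$. A nonradial segment in that graph would give two supporting hyperplanes at a smooth point. Hence $g_-$ is strictly convex off the rays.

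In both cases put $u=g_+-g_-$, so that $u(\gamma w)=\chi(\gamma)u(w)$. Lemma 2.3, for the group $H\times\mathbb R_+$, shows that $u\to0$ along every segment ending on $\partial B$. By concavity and upper semicontinuity, $u\to0$ uniformly at the boundary on unit vectors. Evaluating at $\gamma w/\|\gamma w\|$ gives (3.1). ∎

In suitable coordinates $(\ell,y,t)$, a cusp group is generated by the orthogonal maps of $y\in\mathbb R^{n-1}$ and the translations
$$(\ell,y,t)\mapsto(\ell,\ y+\ell a,\ t+a\cdot y+\ell|a|^2/2).\tag{3.2}$$
A *cusp lattice* is a subgroup acting properly and cocompactly on the horospheres. By Bieberbach's theorem its translations form a normal subgroup $\Lambda\cong\mathbb Z^{n-1}$ of finite index. The only $\Lambda$-invariant line is spanned by $v=(0,0,1)$, and the only invariant hyperplane is $\ker\ell$. For a cusp lattice we put $u=\ell$ and $h=|y|^2/2\ell$.

Let $\mathcal L$ be the space of representations such that each $\rho(\Gamma_e)$ lies in a cusp group, or satisfies (L) at a vector $v_e$ (type $\mathcal R$), or has a dual satisfying (L) at a covector $\ell_e$ (type $\mathcal T$). By Proposition 3.2 and Lemma 3.1,
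$$\{\text{holonomies of structures}\}\subset\mathrm{Hom}_{\mathrm{lh}}\subset\mathcal L.\tag{3.3}$$
The definition of $\mathcal L$ is invariant under dualizing and exchanging the types. If $\rho\in\mathcal L$ is discrete and faithful, the end groups that lie in cusp groups are cusp lattices, by (C2).

**Lemma 3.3 (Invariant cones).** *Let $H$ preserve a proper cone $C$, whose image in $W$ is $B$.*

1. *If $H$ satisfies (L) at $v\in\bar C$, then $B$ is a proper cone and (L) holds with this $B$.*
2. *If $H$ is a cusp lattice then, up to the sign of $C$, we have $v\in\bar C$ and $B=\{\ell>0\}$.*

*In both cases $C=\{t>g(w)\}$ for a convex section $g=h+O(u)$. In particular, in case 2 the domain $\mathbb S(C)$ lies between two horoballs.*

*Proof.* 1. Suppose that the largest subspace $U$ of $\bar B$ is nonzero. Take $\gamma_j$ from (C3) and Lemma 2.1, and let $A$ be a limit of $\gamma_j/\|\gamma_j\|$. Then $Av=0$ by (3.1), and $A$ induces a nonzero map on $U$ by Lemma 3.1.

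Let $x\in C$ and let $z\in V$ project into $U$. Then $x+z+tv\in C$ for large $t$, so $Ax+Az\in\bar C$. Replacing $z$ by its multiples gives $Az=0$, a contradiction. So $B$ is proper, and (C2) gives cocompactness.

2. Iterating (3.2) shows that $\ell(x)v\in\bar C$ for all $x\in C$. So we may assume that $v\in\bar C$ and $\ell>0$ on $C$. A nonempty $\Lambda$-invariant convex subset of $\mathbb R^{n-1}$ is everything.

In both cases $v\in\bar C$ and $-v\notin\bar C$, so $C$ is an epigraph. The estimate follows from cocompactness. ∎

**Lemma 3.4 (Continuity of the vertex).** *Let $\rho_k\to\rho$ on $\Gamma_e$. Suppose that each $\rho_k(\Gamma_e)$ lies in a cusp group with vertex $v_k$ or satisfies (L) at $v_k$. Suppose that $\rho(\Gamma_e)$ is a cusp lattice with vertex $v$ or satisfies (L) at $v$. Then $[v_k]\to[v]$. In particular the vertex is unique.*

*Proof.* Any limit $[v']$ is fixed by $\rho(\Gamma_e)$, which settles the cusp case. Otherwise suppose that $[v']\ne[v]$. Apply Lemma 2.1 to the line spanned by $v'$ in $W$. With (3.1), this gives $\gamma$ such that $\rho(\gamma)$ is proximal with attracting point $[v']$. Then $[v_k]$ is the attracting point of the proximal element $\rho_k(\gamma)$ for large $k$. This is impossible in a cusp group, and it contradicts (3.1) for the powers of $\gamma$. ∎

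## 4. End neighborhoods, irreducibility and uniqueness

Let $\rho\in\mathcal L$ be discrete and faithful. Call $e$ *flat* if it has type $\mathcal T$ and is not a cusp, and *radial* otherwise. An invariant proper cone $C$, or the domain $\Omega=\mathbb S(C)$, is *adapted* if, for suitable signs, $v_e\in\bar C$ for all radial $e$ and $\ell_e\in\overline{C^*}$ for all flat $e$. The domain of a structure is adapted.

For radial $e$, the *tube* $T_e$ is the domain lying over the cone $B$ of Lemma 3.3. On it define the $\Gamma_e$-invariant function $\delta_e=(t-h)/u$, making the choices equivariantly in $e$. For large $R$ put
$$U_e=\{\delta_e>R\},\qquad S_e=\{\delta_e=R\}.$$
Both lie in $\Omega$. For flat $e$, let $S_e$ be the relative interior of $\bar\Omega\cap\ker\ell_e$ and put $U_e=\emptyset$. By (C2), nested adapted domains have the same tubes.

**Proposition 4.1 (End neighborhoods).** *Let $\Omega$ be adapted and $R$ large.*

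1. *There is an invariant properly convex domain $\Omega^+\supset\Omega$ in which the sets $U_e\cup S_e$ are closed, pairwise disjoint and locally finite.*
2. *The group $\Gamma$ acts cocompactly on $X=(\Omega\cup\bigcup S_e)\setminus\bigcup U_e$.*
3. *The quotient $\Omega/\Gamma$ carries a structure on a strongly tame orbifold with the same p-ends, end groups and types as $\mathcal O$.*

The irreducibility required in part 3 is supplied by Proposition 4.2, whose proof is independent.

*Proof.* (A) *For radial $e$ and compact $K\subset\Omega$, the function $\delta_e$ is bounded above on $\Gamma K$.*

If not, translate by $\Gamma_e$ to obtain points $\gamma_kz_k=[x_k+t_kv_e]$, with $z_k\in K$, with $x_k$ in a compact subset of $C$, and with $t_k\to\infty$. Order $V$ by $\bar C$. For each generator $s$ of $\Gamma_e$ there is $c$ with $c^{-1}x_k\le sx_k\le cx_k$ and $c^{-1}\le\chi(s)\le c$. The same inequalities then hold for $x_k+t_kv_e$, so $s$ moves these points a bounded Hilbert distance.

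By properness we may pass to a subsequence on which every $\gamma_k^{-1}s\gamma_k$ is constant. Then $\gamma_k\gamma_1^{-1}$ centralizes $\Gamma_e$, so it lies in $\Gamma_e$ by (NA). Thus $\delta_e(\gamma_kz_k)=\delta_e(\gamma_1z_k)$ is bounded, a contradiction.

(B) *The radial neighborhoods are disjoint.* Fix $R_0$ with every $\{\delta_e\ge R_0\}$ inside $\Omega$. By (A), choose $R>R_0$ so that no $\{\delta_e\ge R\}$ meets any $\{\delta_{e'}=R_0\}$. If $\{\delta_e\ge R\}$ meets $\{\delta_{e'}\ge R\}$, then by connectedness it lies in $\{\delta_{e'}>R_0\}$. By (A), a $\Gamma_e$-orbit in it lies in a set $\{R_0\le\delta_{e'}\le R_1\}$, which is $\Gamma_{e'}$-cocompact. By properness $\Gamma_e\cap\Gamma_{e'}$ has finite index in $\Gamma_e$, so $e=e'$.

(C) *The flat ends.* Take a compact ball $Q\subset C^*$. Let $C^+\supset C$ be the interior of the set on which all covectors of $\Gamma Q$ are nonnegative, and put $\Omega^+=\mathbb S(C^+)$.

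Let $e$ be flat and put $P=\ker\ell_e$. By Lemma 3.3 the image of $C^*$ in $P^*$ is a proper cone. Its dual is the cone over $S_e$, so $S_e$ is open in $P$. Apply (A) and Lemma 3.1 to $C^*$. For a fixed vector $x$ over $S_e$ they give
$$\|\psi\|\lesssim\|\psi|P\|\lesssim\psi(x)\qquad(\psi\in\Gamma Q).$$
Hence $S_e\subset\Omega^+$. By (C2), $S_e$ is $\Gamma_e$-cocompact and equals $\Omega^+\cap P$.

Two flat faces of $\Omega$ that meet are equal. Their stabilizer then contains both end groups with finite index, so the p-ends coincide by (NA). The $S_e$ are cocompact and fall into finitely many orbits, so they are locally finite in $\Omega^+$. Part 1 follows.

(D) *Compactness.* The set $X$ is a contractible manifold whose boundary components are the contractible manifolds $S_e$. Let $\Gamma'\subset\Gamma$ be torsion-free of finite index. The boundary components of $X/\Gamma'$ and of $\hat{\mathcal O}/\Gamma'$ correspond, and they represent the same classes in $H_{n-1}(\Gamma';\mathbb Z/2)$. These classes sum to zero, because $\hat{\mathcal O}/\Gamma'$ is compact. So $H_n(X/\Gamma',\partial;\mathbb Z/2)\ne0$, and $X/\Gamma'$ is compact.

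(E) *The shapes.* Compactify a radial end by (1.1), with $\sigma$ an equivariant lift of $S_e$ and $\tau=u(\sigma)v_e$. A cusp is horospherical by Lemma 3.3. For the other radial ends, $\{g\le t\le h+Ru\}$ is a strict generalized lens by Lemma 3.1.

Compactify a flat end by $S_e$. Write $\ell_e\circ\gamma=\kappa(\gamma)\ell_e$. By (3.1), Lemma 2.2 applies to $\Gamma_e$, $C^+$ and $\kappa$, and gives a function $u'$. The set $\{|\ell_e|\le\epsilon u'\}$ is convex, hence connected. For small $\epsilon$ it therefore lies in a given invariant tubular neighborhood of $S_e$, and it is the required lens. ∎

It follows that $\Omega\cup\bigcup S_e$ is closed in $\Omega^+$, and hence that
$$\Omega=\Omega^+\cap\{\ell_e>0\text{ for all flat }e\}.\tag{4.1}$$

**Proposition 4.2 (Strong irreducibility).** *A discrete faithful representation $\rho:\Gamma\to\mathrm{SL}_\pm(V)$ preserving a proper cone $C$ is irreducible on every subgroup of finite index.*

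*Proof.* Replace $\Gamma$ by a torsion-free subgroup of finite index. It cannot act properly on a contractible manifold of dimension less than $n$. Indeed, $\Gamma_e$ would act cocompactly by (C2), contradicting (IE).

Let $U\ne V$ be an irreducible submodule. By the preceding paragraph, $U$ misses $C$ and $U^\perp$ misses $C^*$. So the cones $K_1=\bar C\cap U$ and $K_2=\overline{C^*}\cap U^\perp$ are nonzero. The first spans $U$, and the second spans a submodule $U_2\subset U^\perp$. The product of their projectivized relative interiors has dimension at most $n-1$, so $\Gamma$ does not act properly on it. Hence some sequence $\gamma_k$ of distinct elements is bounded in $\mathrm{PGL}(U)\times\mathrm{PGL}(U_2)$.

By the Perron–Frobenius theorem, the spectral radius of any $\rho(\gamma)$ is the eigenvalue of a covector in $\overline{C^*}$. That covector is either nonzero on $U$ or lies in $K_2$. So the spectral radius is attained on $U$ or on the quotient of $V$ dual to $U_2$.

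For a generator $s$, the elements $\gamma_ks\gamma_k^{-1}$ are bounded on both of these spaces. Hence $\operatorname{tr}\rho(\gamma_ks\gamma_k^{-1}\eta)$ is bounded for each $\eta\in\Gamma$. The trace form of a semisimple matrix algebra is nondegenerate, so $\gamma_ks\gamma_k^{-1}$ is bounded in the semisimplification of $\rho$. That representation is a limit of conjugates of $\rho$, so it is discrete and faithful by (C4). Along a subsequence every $\gamma_ks\gamma_k^{-1}$ is therefore constant. Thus $\Gamma$ has infinite center, contrary to hypothesis. ∎

**Proposition 4.3 (Uniqueness of the domain).** *A discrete faithful $\rho\in\mathcal L$ has at most one adapted domain. Two structures with holonomy $\rho$, on orbifolds with the same p-ends and types, differ by a $\Gamma$-equivariant diffeomorphism of the compactified universal covers.*

*Proof.* Let $C_1$ and $C_2$ be adapted. The two lifts of $\rho$ agree on a subgroup of index at most two, which is irreducible. By (C5) we may assume that $C_{\min}\subset C_1,C_2\subset C_{\max}$. Then $C_1\cap C_2$ is invariant, and each $v_e$ has the same sign for both cones. So $C_1\cap C_2$ is adapted, and we may assume that $C_1\subset C_2$.

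By (C2) the two domains have the same $U_e$ and $S_e$. The set $X_1$ of Proposition 4.1 is open in the connected set $X_2$, and it is closed because it is cocompact. Hence $C_1=C_2$.

It remains to extend $D_2^{-1}D_1$ to the boundary. At a flat end, each $D_i$ identifies a collar of $\Sigma_e$ with a collar of $S_e$. At a radial end, (1.1) identifies a collar of $\Sigma_e$ with a collar of $\mathbb S(B)$ in the oriented blow-up at $v_e$. The boundary maps are equivariant local diffeomorphisms between cocompact proper actions, so they are coverings and hence diffeomorphisms. ∎

# Part III. The deformation space

Section 5 proves openness and Section 6 treats strict convexity. Section 7 proves closedness and Theorem A.

## 5. The openness of deformations

**Proposition 5.1.** *Let $(D_0,\rho_0)$ be a structure. Every $\rho\in\mathcal L$ near $\rho_0$ is the holonomy of a structure $(D_\rho,\rho)$, with $D_\rho\to D_0$ in the $C^\infty$ topology on compact subsets of $\hat{\mathcal O}$ as $\rho\to\rho_0$.*

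*Proof.* The words radial and flat refer to $\rho_0$. We first deform all radial ends as radial ends. In step (E) we truncate the cusps of type $\mathcal T$ that have opened.

(A) *The end holonomies.* Suppose that $\rho_0(\Gamma_e)$ satisfies (L) or its dual. The module $W$ is semisimple and the group is unbounded on it, so some element has an eigenvalue off the unit circle. Hence $\rho(\Gamma_e)$ does not lie in a cusp group. By Lemma 3.4 its vertex $v_\rho$, or its covector $\ell_\rho$, converges to that of $\rho_0$.

Suppose that $\rho_0(\Gamma_e)$ is a cusp lattice with translation subgroup $\Lambda$. If $\rho(\Gamma_e)$ lies in a cusp group, let $v_\rho$ and $\ell_\rho$ be the vector and covector fixed by that group.

Otherwise we say that the cusp *opens*. By Lemma 2.1, $W$ splits under $\Lambda$ into irreducible summands carrying invariant proper cones. These are lines, since $\Lambda$ is abelian. The eigenvalues are positive by continuity. By cocompactness the $n$ logarithmic weights are affinely independent in $\mathrm{Hom}(\Lambda,\mathbb R)$, and by (3.1) the remaining weight lies in the interior of their convex hull.

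So, for either type, $\rho(\Lambda)$ is diagonal in coordinates $w_1,\dots,w_n,\ell_\rho$, with weights $\mu_1,\dots,\mu_n,\mu_0$, where
$$\mu_0=\sum b_i\mu_i,\qquad b_i>0,\qquad\sum b_i=1.$$
Let $v_\rho$ span the $\mu_0$-eigenline. The group $\Gamma_e$ permutes the weights linearly, so it preserves the lines of $v_\rho$ and $\ell_\rho$.

Recall that $\rho_0(\Lambda)$ has only one invariant line and one invariant hyperplane. After normalizing, we therefore have
$$v_\rho\to v_0,\qquad \ell_\rho\to\ell_0,\qquad w_i\to\ell_0.\tag{5.1}$$

(B) *The developing map.* Lift $D_0$ to an equivariant map into $V\setminus\{0\}$ that equals $\tau+s\sigma$ on the radial collars. Let a subgroup $H$ act properly and cocompactly on a manifold. Choose a smooth compactly supported $\theta\ge0$ with $\sum_H\theta(\gamma^{-1}x)=1$. For any matrix $A_0$, the function
$$A(x)=\sum_{\gamma\in H}\theta(\gamma^{-1}x)\,\rho(\gamma)A_0\rho_0(\gamma)^{-1}$$
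satisfies $A(\gamma x)=\rho(\gamma)A(x)\rho_0(\gamma)^{-1}$.

Use this for $\Gamma$ on $\hat{\mathcal O}$, with $A_0=I$. Use it also for $\Gamma_e$ on $\Sigma_e$, with $A_0\to I$ chosen to send $v_0$ to $v_\rho$ if $e$ is radial, and $\ker\ell_0$ to $\ker\ell_\rho$ if $e$ is flat. Then $A(x)$ likewise sends the line of $v_0$ to that of $v_\rho$, or the one hyperplane to the other. An invariant partition of unity combines these into a function $A_\rho$ on $\hat{\mathcal O}$ which, on each collar, is given by the second choice and is independent of $s$.

Put $D_\rho=A_\rho D_0$. It is $\rho$-equivariant and tends to $D_0$. On a radial collar it has the form $\tau_\rho+s\sigma_\rho$, with vertex $v_\rho$. It maps a flat $\Sigma_e$ into $\ker\ell_\rho$. By cocompactness it satisfies the immersion conditions of Section 1 for $\rho$ near $\rho_0$.

Enlarge $\Omega\cup\bigcup S_e$ inside $\Omega^+$ by thin outer collars at the flat ends, to an open set $X^+$. The same formula defines $D_\rho$ there. Let $M=X^+\times\mathbb R_+$, with developing map $(x,r)\mapsto rD_\rho(x)$, and let $Z\subset M$ be the part over $\Omega\cup\bigcup S_e$.

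For $\rho=\rho_0$, the manifold $M$ is a subcone of $C^+$. Let $f$ be the function on $M$ given by Lemma 2.2 for $\Gamma$, $C^+$ and $\kappa=1$. Over any fixed cocompact set, this same function is strongly concave for the affine structures of all nearby $\rho$.

(C) *Functions on the radial ends.* Develop $M_e=\Sigma_e\times\mathbb R_+$ into $V/\mathbb Rv_\rho$ by $(x,r)\mapsto r\sigma_\rho(x)$. The projection $\pi(x,s,r)=(x,rs)$ from the collar to $M_e$ is affine.

We need a positive, invariant, concave function $f_{e,\rho}$ on $M_e$, homogeneous of degree one, that tends to $f_{e,\rho_0}$ uniformly on compact sets. We also need it to be *complete*: a segment on which it is bounded away from zero must extend. There are three cases.

- If $\rho_0(\Gamma_e)$ satisfies (L), then $\|\gamma|W\|\to\infty$ by Lemma 3.1. Take the function given by Lemma 2.2 on $B$ with $\kappa=1$, pulled back to $M_e$, and use it for all $\rho$. It stays strongly concave, so it is complete by Lemma 2.3.
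- If $\rho(\Gamma_e)$ lies in a cusp group, take $\ell_\rho$, which is positive on $M_e$ by (5.1). The invariant Euclidean metric on $\{\ell_\rho=1\}$ pulls back to a complete metric on $\Sigma_e$. This gives completeness.
- If the cusp opens, take $\prod w_i^{a_i}$ with $a_i=(1+b_i)/(n+1)$. By (5.1) the $w_i$ are positive on $M_e$ and the product tends to $\ell_0$. Since $\mu_0+\sum\mu_i=0$, we have $\sum a_i\mu_i=0$, so the product is $\Lambda$-invariant. The finite group $\Gamma_e/\Lambda$ multiplies it by a positive character, which is trivial. It is strongly concave, hence complete by Lemma 2.3.

(D) *Convexity.* Regard $f_{e,\rho}$ as a function on the collar through $\pi$. By the last assertion of Lemma 2.2, $f/f_{e,\rho_0}\to\infty$ as $s\to0$. Choose $N$ and then $s_0<1/2$ so that
$$f<Nf_{e,\rho}\ \text{ for }\tfrac12\le s\le1,\qquad f>Nf_{e,\rho}\ \text{ for }s=s_0 .$$
These inequalities hold for $\rho_0$ and hence for nearby $\rho$. Define
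$$F=\begin{cases}f&\text{off the radial collars},\\ \min(f,Nf_{e,\rho})&\text{for }s_0\le s\le1,\\ Nf_{e,\rho}&\text{for }s\le s_0.\end{cases}$$
This function is concave along segments.

Let $c:[0,1)\to Z$ be a segment with $\inf F\circ c>0$. By concavity, $F\circ c$ has a positive limit. If $c$ lies outside the collar parts $\{s<3/4\}$ at times tending to $1$, it extends by Lemma 2.3, applied to the group $\Gamma\times\mathbb R_+$.

Otherwise $c$ eventually stays in one such part, where $Nf_{e,\rho}\ge F$. Then $\pi\circ c$ extends, so $x$ converges and $rs$ has a positive limit. The development $r\tau_\rho(x)+rs\,\sigma_\rho(x)$ converges as well. So $r$ converges to a finite positive limit, and again $c$ extends.

By Lemma 2.4, the interior of $Z$ develops injectively onto a convex cone. This cone is proper: a positive concave function is constant along any complete line, whereas $F$ is strongly concave on an open set.

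(E) *Opened cusps of type $\mathcal T$.* We claim that $\ell_\rho(v_\rho)<0$. This number is nonzero, so suppose that it is positive. Let $J$ be the cone over the level $s=1$ of the collar, and put
$$\psi=\ell_\rho\Big/\prod w_i^{b_i}.$$
This function is $\Lambda$-invariant and homogeneous of degree zero. It is positive on $J$ by (5.1), and it increases in the direction $v_\rho$.

Let $x$ minimize $\psi$ on $J$, in a fixed compact fundamental domain. Fix $1\ne\lambda\in\Lambda$ and put $y=\rho(\lambda)x+\rho(\lambda)^{-1}x$. The denominator of $\psi$ is concave and has the same weight as $\ell_\rho$, so $\psi(y)\le\psi(x)$.

For $\rho_0$, formula (3.2) gives $y=2x+|a|^2\ell_0(x)v_0$, which lies in the open collar. By compactness, $y$ still lies in the developed open collar for nearby $\rho$. Thus $y=x'+tv_\rho$ with $x'\in J$ and $t>0$, and so $\psi(y)>\psi(x')\ge\psi(x)$. This contradiction proves the claim.

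The hyperplane $\ker\ell_\rho$ therefore cuts the collar along
$$s=\epsilon(x):=-\ell_\rho(\tau_\rho(x))/\ell_\rho(\sigma_\rho(x))>0,$$
and $\epsilon\to0$ smoothly. Precompose $D_\rho$ with $(x,s)\mapsto(x,s+\epsilon(x)\zeta(s))$, where $\zeta$ is a fixed cutoff equal to $1$ near $0$ and to $0$ near $1$. The end becomes flat. The collar contains an initial part of every ray from $v_\rho$ into the domain, since $\sigma_\rho$ maps onto the open simplex $\{w_i>0\}$ by cocompactness. So the new domain is the intersection of the old one with the half-spaces $\ell_\rho>0$ of these p-ends, and it is still convex.

The resulting $\rho$ is discrete and faithful, and the domain is adapted. Propositions 4.1 and 4.2 show that $(D_\rho,\rho)$ is a structure. ∎

## 6. Relative hyperbolicity and strict convexity

**Theorem 6.1.** *A structure is strict if and only if $\Gamma$ is hyperbolic relative to the end groups.*

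We use two general results.

**(Y)** (Yaman [Y, Theorem 0.1].) Let a group act as a convergence group on a nonempty perfect compact metrizable space. Suppose that every point is conical or bounded parabolic, and that the parabolic stabilizers are finitely generated. Then the group is hyperbolic relative to those stabilizers.

**(DS)** (Druţu–Sapir [DS, Theorems 1.7 and 1.11, Lemma 4.15].) In a relatively hyperbolic group, a quasi-isometrically embedded $\mathbb Z^2$ lies in a bounded neighborhood of a peripheral coset. A quasi-geodesic with endpoints near a peripheral coset stays near that coset. The bounds depend only on the constants involved.

Let $\Omega$ be adapted. Distances are measured in $\Omega^+$. Put $\partial_e\Omega=\partial\Omega\cap\partial T_e$ for radial $e$, and $\partial_e\Omega=\bar S_e$ for flat $e$. For a cusp this is the vertex alone. We record three facts.

**(a)** The $\Gamma_e$-orbit of a compact subset of $\Omega^+$ accumulates only in $\partial T_e$, or in $\ker\ell_e$ if $e$ is flat. This follows from properness on $\mathbb S(B)$, or from (3.1) and (C1). Together with Lemma 3.1, it shows that the closure of any lifted product neighborhood of $e$ meets $\partial\Omega$ exactly in $\partial_e\Omega$.

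**(b)** A segment of $\bar\Omega$ whose interior meets $\partial_e\Omega$ lies in $\partial_e\Omega$. The set $\partial_e\Omega^*$ consists of the supporting hyperplanes of $\Omega$ that meet $\partial_e\Omega$ if $e$ is flat, and of those through $v_e$ if $e$ is radial.

**(c)** For each $r$ and $e\ne e'$, the $r$-neighborhoods of $S_e$ and $S_{e'}$ intersect in a set of uniformly bounded diameter. Indeed, by properness the finite group $\Gamma_e\cap\Gamma_{e'}$ acts cocompactly on the intersection, and only finitely many $\Gamma$-orbits of pairs give a nonempty one.

**Lemma 6.2.** *If the non-horospherical radial ends are lens-shaped, the sets $\partial_e\Omega$ are pairwise disjoint.*

*Proof.* A common point $\xi$ lies in $\partial\Omega^+$, since the $S_e$ are disjoint. Each $\partial_e\Omega$ lies in the closure of a convex set contained in the union of $U_e$ and a bounded neighborhood of $S_e$. That set is $S_e$, a horoball, or the open lens cone. Take rays to $\xi$ in the two convex sets. They stay a bounded distance apart. As the sets $U_e\cup S_e$ are disjoint, both rays stay near both hypersurfaces, contrary to (c). ∎

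*Proof of Theorem 6.1, forward direction.* Say that $x\sim y$ if they are joined by a chain of at most two segments in $\partial\Omega$. By strictness and Lemma 6.2, this is an equivalence relation whose classes are the $\partial_e\Omega$ and the remaining single points. It is closed. So the quotient $\Xi$ is compact, metrizable, connected and not a point.

Let $\gamma_k\to\infty$ with $\gamma_k/\|\gamma_k\|\to A$. Both $A(C)$ and $\ker A\cap\bar C$ project to convex subsets of $\partial\Omega$, so each lies in one class. Off the second class, $\gamma_k$ converges locally uniformly to the first. Thus $\Gamma$ is a convergence group on $\Xi$.

The class $\partial_e\Omega$ has stabilizer $\Gamma_e$, which contains no loxodromic element by (a). For radial $e$, the complement $\partial\Omega\setminus\partial_e\Omega$ is a graph over $\mathbb S(B)$, so it is cocompact.

For flat $e$, the same is true of $\partial\Omega^*\setminus\partial_e\Omega^*$. By (b), strictness and Lemma 6.2, the hyperplanes in $\partial_e\Omega^*$ touch $\bar\Omega$ only in $\partial_e\Omega$, and the other supporting hyperplanes miss $\partial_e\Omega$. The points touched by a compact fundamental set of hyperplanes thus form a compact fundamental set in $\partial\Omega\setminus\partial_e\Omega$. So each $\partial_e\Omega$ is bounded parabolic.

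Let $\xi$ be any other point of $\partial\Omega$. Let $N_e\subset\Omega$ be an open lens cone, a horoball or an open collar, according to the kind of $e$. It has cocompact frontier in $\Omega$, and it contains every point of $\Omega$ in the convex hull of $\partial_e\Omega$. A ray $[o,\xi)$ does not eventually stay in any $N_e$.

We choose points $x_k\to\xi$ on the ray and $\gamma_k\in\Gamma$ such that $\gamma_kx_k$ converges in $\Omega$. Then $\gamma_k[o,\xi]$ subconverges to a chord $[o',\xi']$ through $\Omega$. We arrange that $o'\not\sim\xi'$.

- If the ray makes arbitrarily long stays in the sets $N_e$, take the $x_k$ to be the last points of such stays. In the limit, $o'\in\partial_e\Omega$ for some $e$, and the chord meets the frontier of $N_e$. So $\xi'\notin\partial_e\Omega$.
- If the stays are bounded, take any $x_k$ in a cocompact subset of $\Omega$. If $o'\sim\xi'$, the open chord lies in some $N_e$, which forces long stays.

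The attracting class of $\gamma_k$ is that of $o'$, so its repelling class must be $\xi$. Thus $\xi$ is conical, and (Y) applies. ∎

*Proof of Theorem 6.1, converse direction.* Take $R$ so large that $h+Ru$ is concave. Let $K$ be $\Omega\cup\bigcup S_e$ with the non-horospherical $U_e$ removed. By (4.1), it is closed and convex in $\Omega^+$.

(A) *Triangles.* A triangle properly embedded in $\Omega$ or $\Omega^+$ cannot enter a cusp arbitrarily deeply. If a sequence did, normalize its deep points by hyperbolic isometries fixing the vertex. By Lemma 3.3 the domains would converge to an ellipsoid, and the triangles would converge to an ellipse, which is impossible.

So there is a cocompact set $K_0\subset K$ containing the intersection of $K$ with every such triangle. Send each point of $K_0$ to an element of $\Gamma$ that moves a base point close to it. This is a uniform quasi-isometric embedding on convex subsets of $K_0$: subdivide segments for the upper bound, and use that the orbit map is Lipschitz for the lower bound.

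A triangle with its Hilbert metric is a normed plane. By (DS), there is $m$ such that every triangle properly embedded in $\Omega^+$ and contained in $K$ lies within $m$ of some $S_e$.

(B) *Every segment of $\partial\Omega$ lies in some $\partial_e\Omega$.* Suppose that one does not. By (b) its interior misses all the $\partial_e\Omega$, so it lies in $\partial\Omega^+$. Extend it to a maximal segment $I$ of $\partial\Omega^+$.

The segment $I$ does not cross any $\ker\ell_e$ with $e$ flat. Otherwise rays to points of $I$ off the hyperplane would stay near a ray in $S_e$, contradicting (a). So $I\subset\partial\Omega$ by (4.1), and its interior still misses all the $\partial_e\Omega$. For $o\in K\cap\Omega$, the open triangle $o*I$ therefore lies in $K$.

Let $x_k$ tend to an interior point $\xi$ of $I$ along $[o,\xi)$, within distance $1$ of $K_0$. Such points exist, since the ray does not eventually stay in one horoball. Consider the projective maps of the plane of $o*I$ that fix $o$ and each point of $I$, and send $x_k$ to $x_1$. By the maximality of $I$, they make the plane section of $\Omega^+$ converge to $o*I$.

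The projective group acts properly on pointed properly convex domains [Bz]. So suitable $\Gamma$-translates of $o*I$, pointed at $x_k$, subconverge to a triangle that is properly embedded in $\Omega^+$ and lies in $K$.

Fix $r$ larger than the bound in (c) for radius $m+1$. By (A), every sufficiently late point of the ray within $1$ of $K_0$ is the center of an interval of length $2r$ lying within $1$ of $K_0$ and within $m+1$ of some $S_e$. Advance along the ray in steps of length $r$. By (c), the p-end $e$ never changes. So $\xi\in\partial_e\Omega$ by (a), a contradiction.

(C) *The non-horospherical radial ends are lens-shaped.* Write $C=\{t>g\}$. Let $G\ge g$ be the convex section bounding the closed convex hull of $S_e$ from below.

Suppose that the graphs of $G$ and $g$ touch over $B$. A contact point is a convex combination of points of $\bar S_e\cap\partial T_e$, so the contact set contains a segment running out to $\partial T_e$. Translating along it by $\Gamma_e$ gives, in the limit, an open segment $I$ in the contact set with both ends on $\partial T_e$.

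The triangle $v_e*I$ is properly embedded in $\Omega$. Chords of the curve $(v_e*I)\cap S_e$ lie in $K_0$ by (A), so they stay uniformly near $S_e$ by (DS). They converge to $I$. Hence $I$ lies in $\Omega^+$, within a bounded distance of $S_e$. Since $I\subset\partial\Omega$, it lies in a flat $S_{e'}$, contradicting (c).

Thus $G-g\ge2\epsilon u$ for some $\epsilon>0$. It remains to smooth $G_1=G-\epsilon u$. At $w_0\in B$, it has a supporting linear function $a$ with
$$G_1-a\ge\epsilon(du_{w_0}-u).$$
By strict concavity $du_{w_0}$ is positive on $\bar B\setminus\{0\}$, so $(G_1-a)/u\to\infty$ at the boundary of $\mathbb S(B)$.

Fix $0<\delta<\epsilon/2$. Choose finitely many $\Gamma_e$-orbits $\{a_i\}$ of such functions with $\max a_i>G_1-\delta u$. Define $g_-(w)$ to be the solution $t>\max a_i-\delta u$ of
$$\sum_i\beta\Bigl(1-\frac{a_i(w)-t}{\delta u(w)}\Bigr)=1.$$
The sum is locally finite, so $g_-$ is a smooth section, and $g<g_-<G_1$. The set $\{(y,s):\sum\beta(1-y_i/s)\le1\}$ is a convex cone, and increasing $s$ moves its boundary points into its interior. As $u$ is strongly concave, $g_-$ is strictly convex off the rays. So $\{g_-\le t\le h+Ru\}$ is a strict lens in $\Omega$.

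(D) *Non-$C^1$ points.* Such a point $x$ gives a segment in $\partial\Omega^*$. The dual domain is adapted, with the types exchanged, so by (B) this segment lies in some $\partial_e\Omega^*$. By (b), a supporting hyperplane at $x$ contains a point $\xi\in\partial_e\Omega$. Then $[x,\xi]\subset\partial\Omega$. By (B), (C) and Lemma 6.2, $x\in\partial_e\Omega$. ∎

## 7. Closedness and the proof of Theorem A

**Lemma 7.1 (Cooper–Tillmann).** *For each proper cone $C\subset V$ there is $A\in\mathrm{GL}(V)$ such that $AC$ lies in a fixed compact family of proper cones, and $\|A\gamma A^{-1}\|\le c(n)\|\gamma\|$ for every $\gamma$ preserving $C$.*

*Proof.* The Koszul–Vinberg function $\int_{C^*}e^{-\phi(x)}d\phi$ tends to infinity at $\partial C$. Its differential at $x$ is proportional to the centroid of the slice $\{\phi\in C^*:\phi(x)=1\}$. At a minimum point $x$ on the unit sphere, this centroid is therefore $\langle x,\cdot\rangle$.

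By John's theorem there is a basis $e_0=x,\ e_1,\dots,e_n\in x^\perp$ in which the slice lies between two balls of fixed radii about its centroid $e_0^*$. In this basis (C1) holds with uniform constants. So the norm of $\gamma$ in this basis is at most a constant times $e_0^*(\gamma e_0)=\langle x,\gamma x\rangle\le\|\gamma\|$. ∎

**Proposition 7.2.** *The holonomies of structures on $\mathcal O$ form a closed subset of $\mathcal L$.*

*Proof.* Let $\rho_k\to\rho\in\mathcal L$, where $\rho_k$ is the holonomy of a structure with cone $C_k$. After passing to a subsequence, the lifts converge. By Lemma 7.1 we may also assume that $A_k\rho_kA_k^{-1}$ converges to a representation $\rho'$ preserving the proper cone $\lim A_kC_k$. It is discrete and faithful by (C4), and irreducible by Proposition 4.2.

A limit $A$ of $A_k/\|A_k\|$ is nonzero and satisfies $A\rho=\rho'A$. Its image is $\rho'$-invariant, so $A$ is invertible. Thus $\rho$ is discrete and faithful, and $C_k$ converges to a $\rho$-invariant proper cone $C$. By Lemmas 3.3 and 3.4 and their duals, $C$ is adapted.

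By Proposition 4.1, $\mathbb S(C)/\Gamma$ is a structure on an orbifold $\mathcal O'$ with the same p-ends and types as $\mathcal O$. Proposition 5.1, applied to $\mathcal O'$, shows that $\rho_k$ is also the holonomy of a structure on $\mathcal O'$ for large $k$. Proposition 4.3 then gives a $\Gamma$-equivariant diffeomorphism $\hat{\mathcal O}\to\hat{\mathcal O}'$. Pulling back by it, we obtain a structure on $\mathcal O$ with holonomy $\rho$. ∎

**Proof of Theorem A.** By (3.3), $\mathrm{hol}$ takes values in $\mathrm{rep}_{\mathcal E,\mathrm{lh}}$, and it is continuous by definition. It is injective by Proposition 4.3 and open by Proposition 5.1. Its image is closed by Proposition 7.2. So it maps $\mathrm{CDef}_{\mathcal E,\mathrm{lh}}(\mathcal O)$ homeomorphically onto an open and closed set, which is a union of components.

By Theorem 6.1, strictness depends only on $\Gamma$ and its end groups. Hence $\mathrm{SDef}_{\mathcal E,\mathrm{lh}}(\mathcal O)$ is either empty or all of $\mathrm{CDef}_{\mathcal E,\mathrm{lh}}(\mathcal O)$. ∎

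**Remark 7.3 (Isotopy).** Suppose that structures are identified only by isotopies. The same propositions show that $\mathrm{hol}$ is continuous and open, with the same image. By Proposition 4.3, its fibers are orbits of the group of isotopy classes of diffeomorphisms of $\hat{\mathcal O}$ that commute with $\Gamma$. This action is free, since by (C5) the holonomy has trivial centralizer in $\mathrm{PGL}(V)$.

So the isotopy version of Theorem A holds precisely when that group is trivial. It is not always trivial. Budney and Gabai [BG, Theorem 5.1] construct diffeomorphisms of finite-volume hyperbolic $4$-manifolds, supported in a copy of $S^1\times D^3$, that are homotopic but not isotopic to the identity. A cusped such manifold satisfies all the hypotheses of Theorem A.
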